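\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}

\title{Exceptional primes and uniform forms of Chowla's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chinis proved that a Siegel zero forces cancellation in the $k$-point correlations of the Liouville function. We prove an unconditional theorem which contains his result and sharpens its later refinements. It evaluates $\sum_{n\le x}f(P(n))$ whenever the completely multiplicative function $f$ is close, on large primes, to a real character of conductor at most $x^{2-\epsilon}$. The estimate is uniform over all primitive polynomials $P$ of a given degree, and its dependence on the exceptional primes is best possible.

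For the Liouville function itself, and with no hypothesis, we show that correlations of odd order are small against a periodic weight of bounded period, uniformly over all shifts up to $x$. Without the weight they are bounded away from $\pm1$, with the same uniformity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda(n)=(-1)^{\Omega(n)}$, where $\Omega(n)$ counts the prime factors of $n$ with multiplicity, and put $\lambda(n)=0$ for $n\le0$. By the Prime Number Theorem, the two signs are equally frequent. Chowla predicted that the signs at neighbouring integers are also independent.

\begin{conj}[Chowla's Conjecture]
If $h_1,\dots,h_k$ are fixed distinct integers, then
\[
\sum_{n\le x}\lambda(n+h_1)\cdots\lambda(n+h_k)=o(x).
\]
\end{conj}

The case $k=2$ was recently proved by OpenAI \cite{O1}, and the saving has been raised to $(\log x)^{1-\epsilon}$; see \cite{Li,Hu}. For odd $k$, a logarithmically averaged version is due to Tao and Ter\"av\"ainen \cite{TT1}.

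Another line of work, begun for $k=2$ by Germ\'an and K\'atai \cite{GK}, starts from a real primitive character $\chi\pmod q$ for which
\begin{equation}\label{zero}
L\Big(1-\frac1{\eta\log q},\chi\Big)=0,\qquad \eta\ge10.
\end{equation}

\begin{thm}[Chinis {\cite[Theorem 1.2]{Ch}}]\label{chinis}
Assume \eqref{zero} with $\eta>\exp\exp(30)$, and let $x=q^V$ with $10\le V\le\frac13\log\log\eta$. For fixed distinct positive integers $h_1,\dots,h_k$,
\[
\frac1x\sum_{n\le x}\lambda(n+h_1)\cdots\lambda(n+h_k)\ll\frac1{(\log\log\eta)^{1/2}(\log\eta)^{1/12}}.
\]
\end{thm}

Tao and Ter\"av\"ainen \cite{TT2} obtained the bound $(\log\eta)^{-1/10}$ for $\frac12+\epsilon\le V\le\eta^{1/2}$. Jaskari and Sachpazis \cite{JS} then obtained
\begin{equation}\label{js}
\frac V\eta+\exp\big(-c\sqrt{V\log\eta}\big)\qquad\text{for }\tfrac12+\epsilon\le V\le\eta.
\end{equation}
It has since been shown that $\eta$ is bounded \cite{O2}; see also \cite{Ba}. These three theorems therefore no longer say anything about $\lambda$, and a useful improvement has to do without \eqref{zero}. We give two. The first keeps the comparison with a character, but allows any completely multiplicative function and any polynomial. The second keeps $\lambda$ and uses no character.

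Let $f$ be completely multiplicative with $|f|\le1$, and let $\chi$ be a real primitive character modulo $q\ge1$. We call the primes in
\[
\cE:=\{p:f(p)\ne\chi(p)\}
\]
\emph{exceptional}, and we call $E(m):=\prod_{p\in\cE}p^{v_p(m)}$ the \emph{exceptional part} of $m$. As in \cite{GK}, let $f_r$ be the completely multiplicative function equal to $f$ on the primes $p\le r$ and to $\chi$ on the primes $p>r$.

For each prime $p$ write $\chi=\chi_p\chi_p'$, where the conductor of $\chi_p$ is a power of $p$ and that of $\chi_p'$ is prime to $p$. For $v\ge0$ and $u\in\Z_p^\times$, put
\[
\phi_p(p^vu):=\big(f_r(p)\chi_p'(p)\big)^v\chi_p(u),
\]
with $0^0=1$. For $P\in\Z[X]$ set
\[
\fS:=\prod_p\int_{\Z_p}\phi_p(P(t))\,dt.
\]
All but finitely many factors are $1$. Finally, let $q_P$ be the product of the odd primes $p\mid q$ for which $P$ is not a constant times a square in $\mathbb F_p[X]$.

\begin{thm}\label{main}
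Let $k\ge1$ and $0<\epsilon<\frac12$. There is a constant $c=c(k,\epsilon)>0$ with the following property. Let $f$ and $\chi$ be as above, let $x\ge q^{1/2+\epsilon}$, and let $2\le r\le x^c$. Let $P\in\Z[X]$ have degree at most $k$ and coprime coefficients, and be positive on $[1,x]$. Put
\[
\theta:=\frac1x\#\{n\le x:E(P(n))>r\}.
\]
Then
\[
\frac1x\sum_{n\le x}f(P(n))=\fS+O_{k,\epsilon}\big(\theta+r^{-1/2}\big),
\qquad\text{and}\qquad
\fS\ll_{k,\epsilon}q_P^{-1/2+\epsilon}.
\]
\end{thm}

\begin{rem}
No constant depends on the coefficients of $P$. The theorem therefore covers arbitrary shifts, intervals of length $x$ in any position, and progressions to any modulus. There is also no upper bound on $x$ in terms of $q$. For fixed characters, Euler product formulae of this kind were found by Klurman \cite{Kl}; see also \cite[Section 4]{KMT}. Here the conductor may be nearly as large as $x^2$.
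\end{rem}

\begin{rem}
The term $\theta$ cannot be improved. Let $q$ be an odd prime and let $x$ be a multiple of $q$. Choose distinct primes $p_1,\dots,p_x>x$ and $N\ge1$ with $p_n\,\|\,N+n$ for all $n\le x$. Let $A$ be any set of $n\le x$ with $\chi(N+n)=-1$. Define $f(p_n)=-\chi(p_n)$ for $n\in A$, and $f(p)=\chi(p)$ at all other primes. For $P=X+N$ we have $\theta=|A|/x$ and $\fS=0$, while the average of $f(P(n))$ is exactly $2\theta$.
\end{rem}

For products of shifts, $\theta$ is controlled by a sum over primes. We write $\Delta:=\prod_{j=2}^k(h_j-h_1)$.

\begin{cor}\label{shifts}
If $x\ge\max(2,q^{1/2+\epsilon})$ and $h_1,\dots,h_k\in[0,x]$ are distinct integers, then
\[
\frac1x\sum_{n\le x}f(n+h_1)\cdots f(n+h_k)\ll_{k,\epsilon}
\Big(\frac{(q,\Delta)}q\Big)^{1/2-\epsilon}+x^{-c/2}+\frac1{\log x}\sum_{\substack{p\le2x\\ p\in\cE}}\frac{\log p}p.
\]
\end{cor}

A finer estimate for $\theta$ shows that Theorem \ref{main} contains Theorem \ref{chinis}.

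\begin{cor}\label{siegel}
There are $V_0,\kappa>0$, depending only on $k$ and $\epsilon$, such that the following holds. Assume \eqref{zero}, let $x=q^V$ with $V\ge\frac12+\epsilon$, and let $h_1,\dots,h_k\in[0,x]$ be distinct integers. Then
\[
\frac1x\sum_{n\le x}\lambda(n+h_1)\cdots\lambda(n+h_k)\ll_{k,\epsilon}
\Big(\frac{(q,\Delta)}q\Big)^{1/2-\epsilon}+
\begin{cases}V/\eta&\text{if }V\ge V_0,\\ \eta^{-\kappa}&\text{if }V<V_0.\end{cases}
\]
For fixed shifts the first term may be omitted.
\end{cor}

For bounded $V$ this saves a power of $\eta$, where \eqref{js} saves $\exp(c\sqrt{\log\eta})$. In view of \cite{O2}, the corollary serves only to compare Theorem \ref{main} with earlier work, and our proof of it does not use \cite{O2}.

Theorem \ref{main} itself does have natural applications. For a number field $K$ and $n\in\N$, let $\lambda_K(n)$ be $-1$ raised to the number of prime ideal factors of $n\mathcal O_K$, counted with multiplicity.

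\begin{cor}\label{field}
Let $K$ have even degree and discriminant $D_K$, and let $q$ be the conductor of $\Q(\sqrt{D_K})$. If $x\ge|D_K|^{1/2+\epsilon}$ and $P$ is as in Theorem \ref{main}, then
\[
\frac1x\sum_{n\le x}\lambda_K(P(n))\ll_{k,\epsilon}q_P^{-1/2+\epsilon}+x^{-c/(3k)}.
\]
\end{cor}

We now return to $\lambda$. Our second theorem has no hypothesis, holds at every large scale, and is uniform in the shifts. The price is a periodic weight.

\begin{thm}\label{odd}
Let $k$ be odd and let $\delta>0$. There are $M$ and $x_0$, depending only on $k$ and $\delta$, such that the following holds. To each vector $(h_1,\dots,h_k)$ modulo $M$ one can attach a weight $w:\Z/M\Z\to[0,\infty)$ of mean $1$ such that
\[
\Big|\frac1x\sum_{n\le x}w(n)\lambda(n+h_1)\cdots\lambda(n+h_k)\Big|\le\delta
\]
whenever $x\ge x_0$ and $h_1,\dots,h_k\in[0,x]$. Consequently there is $\delta_k>0$ such that, for all large $x$,
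\begin{equation}\label{99}
\max_{0\le h_1,\dots,h_k\le x}\Big|\frac1x\sum_{n\le x}\lambda(n+h_1)\cdots\lambda(n+h_k)\Big|\le1-\delta_k.
\end{equation}
\end{thm}

For fixed shifts, bounds like \eqref{99} go back to Elliott \cite{El} and hold for every $k$ by work of Ter\"av\"ainen \cite{Te}. The maximum over the shifts is, in essence, the correlation measure studied in \cite{CFMRS}.

\begin{rem}
The statement one would most like is that the left side of \eqref{99}, taken over distinct shifts, tends to $0$ for every $k$. We do not prove this. The support of our weight becomes sparse as $\delta\to0$, and we have not been able to remove the weight. For even $k$ we prove nothing new about $\lambda$.
\end{rem}

\subsection{Sarnak's Conjecture}
A bounded sequence $a$ is \emph{deterministic} if, for each $\delta>0$, its blocks $(a(n+1),\dots,a(n+L))$ can be covered by $e^{o(L)}$ balls of radius $\delta$ in the supremum norm. Sarnak conjectured that $\lambda$ is orthogonal to every such sequence, and Chinis deduced this from Theorem \ref{chinis} at the scales treated there. The corresponding consequence of Theorem \ref{main} is as follows.

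\begin{cor}\label{sarnak}
Let $f_\ell:\N\to\{\pm1\}$ be completely multiplicative, let $\chi_\ell$ be real primitive characters with conductors $q_\ell\to\infty$, and let $x_\ell\ge q_\ell^{1/2+\epsilon}$. Suppose that
\[
\sum_{\substack{p\le2x_\ell\\ f_\ell(p)\ne\chi_\ell(p)}}\frac{\log p}p=o(\log x_\ell).
\]
Then $\sum_{n\le x_\ell}f_\ell(n)a(n)=o(x_\ell)$ for every deterministic sequence $a$.
\end{cor}

\begin{proof}
We use Sarnak's argument. Assume $|a|\le1$, and fix $\delta$ and $L$. By Corollary \ref{shifts}, the blocks $(f_\ell(n+j))_{j\le L}$ with $n\le x_\ell$ become equidistributed in $\{\pm1\}^L$ as $\ell\to\infty$. Apply Hoeffding's inequality to the centre of each covering ball. It shows that $|\sum_{j\le L}f_\ell(n+j)a(n+j)|\le2\delta L$ for all but a proportion $e^{-c_\delta L+o(L)}+o_{\ell\to\infty}(1)$ of the $n\le x_\ell$, where $c_\delta>0$. Average over $n$, and let $\ell\to\infty$, $L\to\infty$ and $\delta\to0$ in turn.
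\end{proof}

\subsection{Outline}
Section \ref{sec:exc} studies the size of the exceptional part. The main point is that raising the threshold $r$ to a fixed power squares the chance that the small exceptional primes exceed it. In Section \ref{sec:red} we replace $f$ by a short divisor sum. The squaring pays for one use of the Cauchy--Schwarz inequality, and this is why the error is linear in $\theta$. Section \ref{sec:proof} proves Theorem \ref{main} and its corollaries. Section \ref{sec:odd} proves Theorem \ref{odd} and can be read independently. The appendices contain the sieve, the character sums, and the choice of parameters for Section \ref{sec:odd}.

\section{Siegel zeros and the size of the exceptional part}\label{sec:exc}

Implied constants may depend on $k$ and $\epsilon$, and $c$ is taken small in terms of them. Until the end of Section \ref{sec:proof} we keep the notation of Theorem \ref{main}, and we put
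\[
R:=r^{2k+2},\qquad E_z(m):=\prod_{p\in\cE,\ p\le z}p^{v_p(m)}.
\]
We write $\E_x$ for $\frac1x\sum_{n\le x}$, and $\E$ for the Haar integral over $n\in\widehat\Z=\prod_p\Z_p$. The associated measures are $\PP_x$ and $\PP$. Under $\PP$, the valuations $v_p(P(n))$ are independent.

\begin{lem}\label{roots}
For every prime $p$ and every $j\ge1$, we have $\PP(p^j\mid P(n))\le kp^{-\lceil j/k\rceil}$.
\end{lem}

\begin{proof}
We may assume that $P$ is not constant. By Gauss's lemma, $P=\prod_i(\alpha_iX+\beta_i)$ over $\overline\Q_p$, with at most $k$ factors and $\max(|\alpha_i|_p,|\beta_i|_p)=1$. If $p^j\mid P(n)$, then $|\alpha_in+\beta_i|_p\le p^{-j/k}<1$ for some $i$, and this forces $|\alpha_i|_p=1$. Two elements of $\Z_p$ satisfying this inequality for the same $i$ are congruent modulo $p^{\lceil j/k\rceil}$.
\end{proof}

The next lemma is an instance of the Hoffmann-J{\o}rgensen inequality from probability theory.

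\begin{lem}[Squaring the tail]\label{square}
We have $\PP\big(E_r(P(n))>R\big)\le\PP\big(E_r(P(n))>r\big)^2+k/r$.
\end{lem}

\begin{proof}
By Lemma \ref{roots}, $\PP(p^{v_p(P(n))}>r^{2k})\le kr^{-2}$ for each $p$. So, outside a set of measure $k/r$, every prime power dividing $E_r(P(n))$ is at most $r^{2k}$.

Suppose that this holds and that $E_r(P(n))>R$. Let $p$ be the least prime with $E_p(P(n))>r$. Then $E_p(P(n))\le r^{2k+1}$, and hence $E_r(P(n))/E_p(P(n))>r$. For fixed $p$, this last event has probability at most $\PP(E_r(P(n))>r)$. It involves only primes larger than $p$, so it is independent of the event that $p$ is the least prime above. Now sum over $p\le r$.
\end{proof}

We transfer such estimates to $[1,x]$ with a decomposition familiar from the work of Erd\H os and Shiu on divisor sums.

\begin{lem}\label{compare}
For $1\le T\le R$,
\[
\big|\PP_x\big(E_r(P(n))>T\big)-\PP\big(E_r(P(n))>T\big)\big|\le\tfrac12\PP\big(E_r(P(n))>T\big)+O(x^{-1/2}).
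\]
\end{lem}

\begin{proof}
Suppose that $E_r(P(n))>T$. Multiply its prime factors together in increasing order, with multiplicity, and let $a$ be the first partial product exceeding $T$. Then $a\le Tr$. Fix a possible value of $a$, and let $p_a$ be its largest prime factor. The set $\mathcal A_a$ of those $n$ which produce $a$ is cut out by two conditions:
\begin{enumerate}
\item $v_p(P(n))=v_p(a)$ for all $p\mid a$ with $p<p_a$, and $v_{p_a}(P(n))\ge v_{p_a}(a)$;
\item $p\nmid P(n)$ for all exceptional $p<p_a$ with $p\nmid a$.
\end{enumerate}
The first condition selects a set of classes modulo $a^2$. Within each of them, the second removes at most $k$ classes modulo each of certain primes $p\le r$ not dividing $a$. Apply Lemma \ref{FL} in each class, with $u=u(k)$ so large that the relative error is at most $\frac12$. This gives
\[
|\PP_x(\mathcal A_a)-\PP(\mathcal A_a)|\le\tfrac12\PP(\mathcal A_a)+O(a^2r^{2u}/x).
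\]
The sets $\mathcal A_a$ partition the event in question. The remainders sum to $O((Rr)^3r^{2u}/x)$, which is $O(x^{-1/2})$ for small $c$.
\end{proof}

The last lemma of this section is needed only for Corollary \ref{siegel}. Its use of the function $1*\chi$ follows \cite{TT2}.

\begin{lem}\label{tail}
Let $f=\lambda$ and assume \eqref{zero}.
\begin{enumerate}
\item[(a)] If $z\ge q^4$, then $\PP(E_z(n)>q^4)\ll\log z/(\eta\log q)$.
\item[(b)] For each integer $m\ge1$, we have $\PP(E_{q^4}(n)>q^{8/m})\ll_m\eta^{-1/(3m)}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\eta$ is large.

(a) Put $\varrho=1*\chi\ge0$ and $T=q^4$. The hyperbola method gives $\sum_{d\le t}\varrho(d)=L(1,\chi)t+O(q\sqrt t)$. By partial summation,
\[
\sum_{d\le t}\frac{\varrho(d)}d=L(1,\chi)(\log t+\gamma_0)+L'(1,\chi)+O(qt^{-1/2}),
\]
where $\gamma_0$ is Euler's constant. We have $L(1,\chi)\gg q^{-1/2}$, and $L'(1,\chi)/L(1,\chi)=\eta\log q+O(\log q)$ by \cite[Theorem 11.4]{MV}. Hence, for fixed $C$,
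\begin{equation}\label{rho}
\sum_{d\le T}\frac{\varrho(d)}d\gg L(1,\chi)\,\eta\log q,\qquad
\sum_{T<d\le Tz^{2C}}\frac{\varrho(d)}d\ll_C L(1,\chi)\log z.
\end{equation}

Let $G_b$ denote a geometric variable with $\PP(G_b\ge j)=b^{-j}$, so that $v_p(n)$ has the law of $G_p$. Let $\mathbf d$ be a random $z$-smooth integer which equals $d$ with probability proportional to $\varrho(d)/d$. Its valuations are independent. According as $\chi(p)=1$, $0$ or $-1$, the valuation at $p$ is a sum of two independent copies of $G_p$, one copy of $G_p$, or $2G_{p^2}$. The exceptional primes are those of the first two kinds. We may therefore realize $\mathbf d=E_z(n)\mathbf d'$, where $\mathbf d'$ is a positive integer independent of $n$ and $\E\log\mathbf d'\ll\log z$.

Partition the event $E_z(n)>T$ into sets $\mathcal A_a$ as in the proof of Lemma \ref{compare}, so that $a\le Tz$. Geometric variables have no memory. Thus, given $\mathcal A_a$, the quotient $E_z(n)/a$ has the law of $\prod p^{G_p}$ over the exceptional primes in $[p_a,z]$. It follows that $\log(\mathbf d/T)$, which is positive on $\mathcal A_a$, has conditional mean at most $C\log z$ for an absolute constant $C$. Markov's inequality and \eqref{rho} give
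\[
\PP(E_z(n)>T)\le2\,\PP(T<\mathbf d\le Tz^{2C})\ll\frac{\log z}{\eta\log q}.
\]

(b) Put $y=q^{4/(m\log\eta)}$ and write $E_{q^4}(n)=E_y(n)E'$. If $y<2$, then $E_y(n)=1$. Otherwise take $\sigma=1/(3\log y)<\frac12$. Then
\[
\E\,E_y(n)^\sigma\le\prod_{p\le y}\Big(1+O\Big(\frac{\sigma\log p}p\Big)\Big)\ll1,
\]
and so $\PP(E_y(n)>q^{4/m})\ll\eta^{-1/3}$.

The variable $E'$ takes each of its values $d$ with probability $1/(Zd)$, for some $Z\ge1$. A product of $m$ independent copies of $E'$ equals $d$ with probability $\tau_m(d)/(Z^md)\le\tau_m(d)/(Zd)$, where $\tau_m$ is the $m$-fold divisor function. Therefore
\[
\PP(E'>q^{4/m})^m\le\E\big[\tau_m(E')1_{E'>q^4}\big]\le\big(\E\,\tau_m(E')^2\big)^{1/2}\,\PP(E'>q^4)^{1/2}.
\]
Here $\E\,\tau_m(E')^2\le\prod_{y<p\le q^4}(1+O_m(1/p))\ll_m(\log\eta)^{O_m(1)}$, and $\PP(E'>q^4)\ll1/\eta$ by (a). Hence $\PP(E'>q^{4/m})\ll_m\eta^{-1/(3m)}$, which completes the proof.
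\end{proof}

\section{Going from $f$ to a short divisor sum}\label{sec:red}

Write $f_r=g*\chi$. The function $g$ is multiplicative, with
\[
g(p^j)=f_r(p)^{j-1}\big(f_r(p)-\chi(p)\big)\qquad(j\ge1).
\]
So $|g(d)|\le2^{\omega(d)}\le d$, and $g$ is supported on products of exceptional primes $p\le r$. Fix a smooth $W:\mathbb R\to[0,1]$ which is supported on $[-1,2]$ and equals $1$ on $[0,1]$. Following Tao and Ter\"av\"ainen \cite{TT2}, we truncate the convolution smoothly:
\[
f^\sharp(m):=\sum_{d\mid m}g(d)\,W\Big(\frac{\log d}{\log R}\Big)\chi\Big(\frac md\Big).
\]
This formula, and the formula $f_r=g*\chi$, make sense for every $m\in\widehat\Z$ whose valuations are all finite. By Lemma \ref{roots}, $P(n)$ is almost surely of this kind. Both functions are constant near any such $m$, so identities between them extend from $\N$ by density. The support of $g$ shows that
\begin{equation}\label{agree}
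f^\sharp(m)=f_r(m)\qquad\text{whenever }E_r(m)\le R.
\end{equation}

\begin{lem}\label{L2}
We have $\E|f^\sharp(P(n))|^2\ll1$.
\end{lem}

\begin{proof}
Write $W(s)=\int\widehat W(t)e^{ist}\,dt$, where $\widehat W$ decays faster than any power. Then $f^\sharp=\int\widehat W(t)F_t\,dt$, with
\[
F_t(m):=\sum_{d\mid m}g(d)d^{it/\log R}\chi(m/d)=F_t(E_r(m))\,\chi\big(m/E_r(m)\big).
\]
The function $F_t$ is multiplicative on $\N$. Put $\xi_p=|p^{it/\log R}-1|\le\min(2,|t|\log p/\log r)$. Then
\[
|F_t(p^v)-f_r(p^v)|\le\sum_{j=1}^v2j\xi_p\le2v^2\xi_p,
\]
and so $|F_t(m)|\le\prod_{p\le r}(1+2v_p(m)^2\xi_p)$. Lemma \ref{roots} gives $\E\,v_p(P(n))^4\ll1/p$. By independence and Mertens' estimates,
\[
\E|F_t(P(n))|^2\le\exp\Big(O\Big(\sum_{p\le r}\frac{\xi_p}p\Big)\Big)\le(2+|t|)^{O(1)}.
\]
The lemma now follows from Minkowski's inequality.
\end{proof}

\begin{lem}\label{typeI}
We have
\[
\E_xf^\sharp(P(n))=\E f^\sharp(P(n))+O(1/r)\qquad\text{and}\qquad\E_x|f^\sharp(P(n))|^2\ll1.
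\]
\end{lem}

\begin{proof}
Put $\psi_d(n)=1_{d\mid P(n)}\chi(P(n)/d)$. This is a sum of at most $d$ functions of the type treated in Lemma \ref{complete}, with polynomial $P$ and modulus $d$. Likewise,
\[
\psi_d(n)\psi_{d'}(n)=1_{[d,d']\mid P(n)}\,\chi\big(P(n)^2/(dd')\big)
\]
is a sum of at most $dd'$ such functions, with polynomial $P^2$ and modulus $dd'$. Only $d,d'\le R^2$ occur, and $|g(d)|\le d$. Hence, for both $f^\sharp(P(n))$ and $|f^\sharp(P(n))|^2$, the averages $\E_x$ and $\E$ differ by
\[
\ll R^{16}q^{1/2+\epsilon/2}x^{-1}\le R^{16}x^{-\epsilon/3}\le1/r,
\]
provided that $c$ is small. The second claim follows from this and Lemma \ref{L2}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The error from the large exceptional primes}
If $E(P(n))\le r$, then no exceptional prime $p>r$ divides $P(n)$, and so $f(P(n))=f_r(P(n))$. Thus
\begin{equation}\label{e1}
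|\E_xf(P(n))-\E_xf_r(P(n))|\le2\theta.
\end{equation}

\subsection{The error from the truncation}
Since $E_r\le E$, Lemma \ref{compare} with $T=r$ gives
\[
\PP(E_r(P(n))>r)\le2\theta+O(x^{-1/2}).
\]
Apply Lemma \ref{square}, and then Lemma \ref{compare} with $T=R$. We find that the event $E_r(P(n))>R$ has measure $O(\theta^2+1/r)$ under both $\PP$ and $\PP_x$. By \eqref{agree},
\[
|f_r(m)-f^\sharp(m)|\le1_{E_r(m)>R}\,\big(1+|f^\sharp(m)|\big).
\]
The Cauchy--Schwarz inequality, with Lemmas \ref{L2} and \ref{typeI}, now yields
\begin{equation}\label{e2}
\E_x|f_r(P(n))-f^\sharp(P(n))|+\E|f_r(P(n))-f^\sharp(P(n))|\ll\theta+r^{-1/2}.
\end{equation}

\subsection{The main term}
For $m=\prod_pp^{v_p}\in\N$,
\[
\prod_p\chi_p(m/p^{v_p})=\prod_p\prod_{p'\ne p}\chi_p(p')^{v_{p'}}=\prod_p\chi_p'(p)^{v_p}.
\]
Since $\chi_p'(p)^2=1$, this gives $f_r(m)=\prod_p\phi_p(m)$. By density the identity holds almost surely at $m=P(n)$, and therefore
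\begin{equation}\label{e3}
\E f_r(P(n))=\fS.
\end{equation}
Every factor of $\fS$ has modulus at most $1$. Let $p\mid q_P$. Then $\phi_p(P(t))$ is the Legendre symbol $(P(t)/p)$ unless $p\mid P(t)$, which happens on a set of measure at most $k/p$. By Lemma \ref{weil}, the factor at $p$ has modulus at most $2k/\sqrt p$. Hence
\[
|\fS|\le(2k)^{\omega(q_P)}q_P^{-1/2}\ll q_P^{-1/2+\epsilon}.
\]
Together with \eqref{e1}, \eqref{e2}, \eqref{e3} and the first part of Lemma \ref{typeI}, this proves Theorem \ref{main}.\qed

\subsection{The corollaries}
In each case we take $r=x^c$. We may assume that $x$ is large, since otherwise the claims are trivial.

\begin{proof}[Proof of Corollary \ref{shifts}]
Take $P=\prod_i(X+h_i)$. If $p\nmid\Delta$, then $-h_1$ is a simple root of $P$ modulo $p$. Hence $q_P\ge q/(8(q,\Delta))$. Moreover,
\[
\theta\le\frac{\E_x\log E(P(n))}{\log r}\le\frac k{x\log r}\sum_{m\le2x}\log E(m)\le\frac{2k}{\log r}\sum_{p\in\cE,\ p\le2x}\frac{\log p}{p-1}.\qedhere
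\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{siegel}]
We use the same $P$. Siegel's theorem gives $\eta\ll_\alpha q^\alpha$ for every $\alpha>0$. So $r^{-1/2}\ll1/\eta$, and for fixed shifts the term involving $(q,\Delta)$ is also $O(1/\eta)$. It remains to bound $\theta$.

Put $T=r^{1/k}$, $z=\max(2x,q^4)$ and $\nu=\PP(E_z(n)>T)$. We have
\[
\theta\le\frac kx\#\{m\le2x:E(m)>T\}.
\]
Each $m$ counted here either has an exceptional prime factor in $(T,2x]$ or satisfies $E_T(m)>T$. Let $s$ be the sum of $1/p$ over the exceptional primes in $(T,2x]$. Then $s\ll1$ and $1-e^{-s}\le\nu$, so $s\ll\nu$. Thus there are $O(\nu x)$ integers of the first kind. Lemma \ref{compare}, with $(P,x,r)$ replaced by $(X,2x,T)$, shows that there are $O(\nu x+x^{1/2})$ of the second kind. Hence $\theta\ll\nu+x^{-1/2}$.

Let $V_0=4k/c$. If $V\ge V_0$, then $T\ge q^4$, and Lemma \ref{tail}(a) gives $\nu\ll V/\eta$. If $V<V_0$, then $T\ge q^{8/m}$ with $m=\lceil16k/c\rceil$, and
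\[
\nu\le\PP(E_{q^4}(n)>q^{8/m})+\PP(E_z(n)>q^4)\ll\eta^{-1/(3m)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{field}]
Let $\chi$ be the primitive character attached to $\Q(\sqrt{D_K})$, so that $q\le|D_K|$. For $p\nmid D_K$, a Frobenius element permutes the embeddings of $K$ with one cycle for each prime ideal above $p$, and its sign is $\chi(p)$. This is Stickelberger's theorem. Since the degree is even, it gives $\lambda_K(p)=\chi(p)$. So every exceptional prime divides $D_K$, and $|D_K|\le x^2$.

The exceptional primes $p>r$ contribute at most $\sum k(1/p+1/x)\ll(\log x)/r$ to $\theta$. For the others, Lemma \ref{roots} gives
\[
\E\,E_r(P(n))^{1/(2k)}\le O(1)^{\omega(D_K)}=x^{o(1)}.
\]
Markov's inequality and Lemma \ref{compare} now give $\theta\ll r^{-1/(3k)}$.
\end{proof}

\section{Proof of Theorem \ref{odd}}\label{sec:odd}

We use the Chinese Remainder Theorem to arrange many dilates of the pattern $(h_1,\dots,h_k)$ so that they overlap heavily. This is in the spirit of Heath-Brown's special sets \cite{HB}. As in \cite{TT1}, the parity of $k$ enters through the identity $\lambda(d)^k=\lambda(d)$.

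Put $F(m)=\prod_i\lambda(m+h_i)$, and let $\gamma>0$ be small in terms of $k$ and $\delta$. Take $J$, $D$ and the integers
\[
d_\omega=D+u_1(\omega_1)+\dots+u_k(\omega_k),\qquad\omega\in\{1,\dots,J\}^k,
\]
from Lemma \ref{box}. They depend only on $k$ and $\gamma$. Set
\[
M=\prod_\omega d_\omega,\qquad M_\omega=M/d_\omega,\qquad s_\omega=\sum_{j=1}^ku_j(\omega_j)h_j.
\]
The $d_\omega$ are pairwise coprime, so the congruences $N\equiv s_\omega\pmod{d_\omega}$ define one class $N_0$ modulo $M$. For $N$ in this class put $m_\omega=(N-s_\omega)/d_\omega$. Then
\[
d_\omega(m_\omega+h_i)=N+Dh_i+\sum_{j\ne i}u_j(\omega_j)(h_i-h_j).
\]
The right side does not involve $\omega_i$. Let $b_i(\omega)$ be the value of $\lambda$ at this integer. Since $k$ is odd, $F(m_\omega)=\lambda(d_\omega)b_1(\omega)\cdots b_k(\omega)$. By Lemma \ref{box},
\begin{equation}\label{pointwise}
\Big|J^{-k}\sum_\omega F(m_\omega)\Big|\le\gamma\qquad\text{for every }N\equiv N_0\pmod M.
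\end{equation}

Now let $N$ run over its class in $(0,Dx]$. Then $m_\omega$ runs over a class $a_\omega$ modulo $M_\omega$ in the interval $(-s_\omega/d_\omega,(Dx-s_\omega)/d_\omega]$. The class $a_\omega$ depends only on the $h_i$ modulo $M$. We have $0\le s_\omega\le k\gamma Dx$ and $D\le d_\omega\le(1+k\gamma)D$. So the endpoints of the interval lie within $O(\gamma x)$ of $0$ and $x$, and $M/D=(1+O(\gamma))M_\omega$. It follows that
\begin{equation}\label{unfold}
\frac{M_\omega}x\sum_{\substack{1\le m\le x\\ m\equiv a_\omega\ (M_\omega)}}F(m)=\frac M{Dx}\sum_{\substack{0<N\le Dx\\ N\equiv N_0\ (M)}}F(m_\omega)+O\Big(\gamma+\frac Mx\Big).
\end{equation}
Define
\[
w(m):=J^{-k}\sum_\omega M_\omega\,1_{m\equiv a_\omega\ (M_\omega)}.
\]
This weight is nonnegative, has period $M$ and has mean $1$. Averaging \eqref{unfold} over $\omega$ and using \eqref{pointwise}, we obtain
\[
\frac1x\sum_{m\le x}w(m)F(m)\ll\gamma+\frac Mx.
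\]
This proves the first assertion.

For the second, take $\delta=\frac12$. Since $w\le M$ and $\sum_{m\le x}w(m)\ge x-M$, we have for either sign and all large $x$ that
\[
M\sum_{m\le x}(1\pm F(m))\ge\sum_{m\le x}w(m)(1\pm F(m))\ge\frac x2-M\ge\frac x3.
\]
So \eqref{99} holds with $\delta_k=1/(3M)$.\qed

\appendix

\section{The Fundamental Lemma}

We need the following case of \cite[Lemma 6.3]{IK}, and only for one fixed value of $u$.

\begin{lem}\label{FL}
For each prime $p\le r$, let $\Omega_p$ be a set of at most $k$ classes modulo $p$. For $u\ge1$, the number of integers in an interval of length $Y$ which avoid every $\Omega_p$ is
\[
\big(1+O_k(e^{-u})\big)\,Y\prod_{p\le r}\Big(1-\frac{|\Omega_p|}p\Big)+O(r^{2u}).
\]
\end{lem}

Here the sieve has level $r^u$, and the remainder for the modulus $d$ is $O(d)$. If $|\Omega_p|=p$ for some $p$, then the count and the product both vanish.

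\section{Character Sums}

We write $e(t)=e^{2\pi it}$.

\begin{lem}[Weil; see {\cite[Chapter II]{Sc}}]\label{weil}
Let $p$ be an odd prime, and let $Q\in\mathbb F_p[X]$ be nonzero of degree at most $m$. Then
\[
\Big|\sum_{t\bmod p}\Big(\frac{Q(t)}p\Big)e\Big(\frac{at}p\Big)\Big|\le m\sqrt p,
\]
unless $p\mid a$ and $Q$ is a constant times a square.
\end{lem}

When $Q$ is a constant times a square and $p\nmid a$, the bound is elementary: up to sign, the sum is that of $e(at/p)$ over the roots of $Q$.

\begin{lem}\label{complete}
Let $Q\in\Z[X]$ have coprime coefficients and degree at most $2k$. Suppose that $d\mid Q(b)$, and put $\psi(n)=1_{n\equiv b\ (d)}\,\chi(Q(n)/d)$. Then
\[
\sum_{n\le x}\psi(n)=x\,\E\psi+O_{k,\epsilon}\big(dq^{1/2+\epsilon/2}\big).
\]
\end{lem}

\begin{proof}
The odd part of $q$ is squarefree, and $16\nmid q$. Write $q=q_0q_1$, where $q_1$ is the product of the odd primes which divide $q$ but not $d$. Then $q_0\le8d$ and $(dq_0,q_1)=1$. Factor $\chi=\chi^{(0)}\chi^{(1)}$ accordingly.

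Split the class $b$ into $q_0$ classes $b'$ modulo $dq_0$. For $n=b'+dq_0t$,
\[
\psi(n)=\chi^{(0)}(Q(b')/d)\,\chi^{(1)}(d)\,\chi^{(1)}(Q^*(t)),\qquad Q^*(t):=Q(b'+dq_0t).
\]
The polynomial $Q^*$ is nonzero modulo each $p\mid q_1$, and $t$ runs over an interval of length $x/(dq_0)$. By Lemma \ref{weil} and the Chinese Remainder Theorem,
\[
\Big|\sum_{t\bmod q_1}\chi^{(1)}(Q^*(t))e(at/q_1)\Big|\le(2k)^{\omega(q_1)}\sqrt{q_1(a,q_1)}.
\]
Now complete the sum over $t$. The frequency $a=0$ gives the contribution of the class $b'$ to $x\,\E\psi$, up to $O(1)$. The other frequencies contribute
\[
\ll(2k)^{\omega(q_1)}\sqrt{q_1}\sum_{1\le a\le q_1/2}\frac{\sqrt{(a,q_1)}}a\ll q^{1/2+\epsilon/2}.
\]
It remains to sum over the $q_0$ classes.
\end{proof}

\section{The Choice of Dilations}

We use the following theorem of Green, Tao and Ziegler. Let $\psi_1,\dots,\psi_m$ be fixed nonconstant affine forms on $\Z^s$ with integer coefficients, no two of which have proportional linear parts. Then
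\begin{equation}\label{gtz}
\sum_{\mathbf t\in\mathcal B\cap\Z^s}\lambda(\psi_1(\mathbf t))\cdots\lambda(\psi_m(\mathbf t))=o(T^s),
\end{equation}
uniformly over boxes $\mathcal B\subset[0,2T]^s$ on which the forms are positive. This is \cite[Proposition 9.1]{GT1}, whose hypotheses were proved in \cite{GT2,GTZ}.

\begin{lem}\label{box}
Let $k\ge1$ and $0<\gamma<1$. There are integers $J,D\ge1$, and integers $u_i(a)\in[0,\gamma D]$ for $i\le k$ and $a\le J$, with the following two properties.
\begin{enumerate}
\item The numbers $d_\omega=D+\sum_iu_i(\omega_i)$, for $\omega\in\{1,\dots,J\}^k$, are pairwise coprime.
\item If $b_1,\dots,b_k$ take values in $[-1,1]$ and $b_i(\omega)$ does not depend on $\omega_i$, then
\[
\Big|J^{-k}\sum_\omega\lambda(d_\omega)b_1(\omega)\cdots b_k(\omega)\Big|\le\gamma.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $J\ge3k\gamma^{-2^k}$. Put $y=4J^{2k}$ and $U=\prod_{p\le y}p$, and let $T\to\infty$. Choose integers $t_0\in(T,2T]$ and $t_{i,a}\in[1,\gamma T]$ uniformly and independently. Set $D=1+Ut_0$ and $u_i(a)=Ut_{i,a}$, so that $u_i(a)\le\gamma D$.

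For $\omega\ne\omega'$ we have $d_\omega-d_{\omega'}=Uj$, where $|j|\le kT$ and $j$ is independent of $t_0$. The probability that $j=0$ is $o(1)$. A common prime factor $p$ of $d_\omega$ and $d_{\omega'}$ exceeds $y$, divides $j$, and confines $t_0$ to one class modulo $p$. So the two numbers have a common factor with probability at most
\[
o(1)+\sum_{y<p\le kT}\Big(\frac1p+O\Big(\frac1{\gamma T}\Big)\Big)^2\le\frac1y+o(1).
\]
Hence (1) holds with probability at least $2/3$ when $T$ is large.

By $k$ applications of the Cauchy--Schwarz inequality, the $2^k$-th power of the average in (2) is at most
\[
B:=J^{-2k}\sum_{\omega^0,\omega^1}\ \prod_{\sigma\in\{0,1\}^k}\lambda\big(d_{(\omega_1^{\sigma_1},\dots,\omega_k^{\sigma_k})}\big).
\]
This quantity is nonnegative and does not involve the $b_i$. The pairs with $\omega_i^0=\omega_i^1$ for some $i$ contribute at most $k/J$. For any other pair, the $2^k$ arguments of $\lambda$ are affine forms in $t_0$ and the $t_{i,a}$ with pairwise nonproportional linear parts. By \eqref{gtz}, the product then has mean $o(1)$.

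Thus $B$ has mean at most $k/J+o(1)$. By Markov's inequality, $B\le3k/J\le\gamma^{2^k}$ with probability at least $1/2$ when $T$ is large. Some choice therefore satisfies both (1) and (2).
\end{proof}

\end{document}
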